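\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Thick points in the critical dimension]{Thick points of rough differential equations driven by fractional Brownian motions in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fractional Brownian motion in $\R^d$, and elliptic rough differential equations driven by it, at the critical Hurst parameter $H=1/d$. We find the exact asymptotics of the largest occupation time of a small ball and the Hausdorff dimension spectrum of the thick points. This extends the theorem of Dembo, Peres, Rosen and Zeitouni on planar Brownian motion to processes without the Markov property. We also construct local times at thick points and deduce that the points with an uncountable level set form a set of dimension $d$.
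\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential equations driven by a fractional Brownian motion are a basic model of systems forced by noise with memory. Lyons' theory of rough paths gives them a meaning when the Hurst parameter $H$ exceeds $\frac14$ (see \cite{FV}). The fine structure of the solutions is hard to reach, since in general they are neither Gaussian nor Markov.

Let $B$ be a standard $d$-dimensional fractional Brownian motion and consider
\begin{equation}\label{sde}
X_t=x_0+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s ,
\end{equation}
where the vector fields on $\R^d$ are $C^\infty$-bounded and the matrix $V=(V_1,\dots,V_d)$ is uniformly elliptic. Lou and Ouyang \cite{LO} showed that the range of $X$ has dimension $\min\{d,1/H\}$. They also studied the level sets $L_x=\{t: X_t=x\}$ away from time $0$. For given $x$, this set is empty if $dH>1$, and has dimension $1-dH$ with positive probability if $dH<1$.

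This paper treats the remaining case $dH=1$. Its prototype is planar Brownian motion, which misses every given point other than its starting point but visits some random points uncountably often. We determine how much time $X$ can spend near a point and how many such exceptional points there are. Only the following property of $X$ is used.

\begin{assumption}\label{hyp}
We have $d\ge2$ and $H=1/d$. The matrix field $V$ is Lipschitz, and $V$ and $V^{-1}$ are bounded. The process $(X_t)_{t\in[0,1]}$ is continuous, adapted to the filtration of $B$, and starts at a deterministic point $x_0$. For some $\eta>0$ and some almost surely finite random variable $R$,
\begin{equation}\label{controlled}
|X_t-X_s-V(X_s)(B_t-B_s)|\le R\,|t-s|^{H+\eta},\qquad 0\le s\le t\le1 .
\end{equation}
\end{assumption}

This holds for the solution of \eqref{sde} in both critical cases with $H>\frac14$, namely $(d,H)=(2,\frac12)$ and $(3,\frac13)$. In every dimension it holds for $X=B$ and for adapted solutions of $dX=V_0(X)dt+dB$ with bounded drift.

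Let $\omega_d$ be the volume of the unit ball. For $T\in[0,1]$ and $r\in(0,1)$, define the normalized occupation time
\[
\Theta_T(x,r)=\frac{(2\pi)^{d/2}\,|\det V(x)|}{d^2\,\omega_d\,r^d\log^2(1/r)}\int_0^T\1_{\{|X_t-x|\le r\}}\,dt .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let Assumption \ref{hyp} hold and fix $\alpha\in(0,1)$. Almost surely:
\begin{itemize}
\item[i.] $\displaystyle\lim_{r\to0}\ \sup_{x\in\R^d}\Theta_1(x,r)=1$.
\item[ii.] Both $\{x:\lim_{r\to0}\Theta_1(x,r)=\alpha\}$ and $\{x:\limsup_{r\to0}\Theta_1(x,r)\ge\alpha\}$ have Hausdorff dimension $d(1-\alpha)$.
\item[iii.] There is a set of dimension $d(1-\alpha)$ at each point $x$ of which $\Theta_T(x,r)$ converges, uniformly in $T$, to a continuous function $\ell_x(T)$ with $\ell_x(1)=\alpha$. The measure $d\ell_x$ is carried by $L_x$.
\end{itemize}
Consequently $\dimH\{x: L_x\text{ is uncountable}\}=d$ almost surely.
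\end{theorem}

By scaling, part i gives a law of Erd\H os--Taylor type for fractional Brownian motion with $H=1/d$. As $T\to\infty$,
\[
\frac1{\log^2T}\,\sup_{x\in\R^d}\int_0^T\1_{\{|B_t-x|\le1\}}\,dt\longrightarrow\frac{\omega_d}{(2\pi)^{d/2}}\qquad\text{in probability.}
\]

Let us recall the earlier work. For planar Brownian motion, parts i and ii are due to Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, who thereby settled conjectures of Perkins and Taylor and of Erd\H os and Taylor. Points of uncountable multiplicity go back to Dvoretzky, Erd\H os and Kakutani \cite{DEK}. Measures and local times on such points were constructed in \cite{BBK,AHS,Jego}. Daviaud \cite{Dav} treated the thick points of the Cauchy process. All these arguments rely on the Markov property.

For critical fractional Brownian motion, the known results include the exponential limit law of the occupation time of a fixed ball \cite{KK}, and the polarity of points and the analysis of multiple points of finite order \cite{Tal,DMX,HLX}. For equation \eqref{sde}, the hitting estimates of \cite{BNOT,GW} lose a small power of the distance and do not see the logarithmic scale. To our knowledge Theorem \ref{main} is new for every $H\ne\frac12$, even for $X=B$.

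Our proof uses neither excursions nor estimates on the density of $X$. We cut the scales into blocks. Across one block, the change in the occupation density near $x$ is essentially a martingale in the time variable. Its bracket is proportional to the occupation density itself, uniformly in $x$. Martingales belonging to different blocks, or to distant points, are orthogonal, so Knight's theorem turns them into independent Brownian motions. We select the thick points through these Brownian motions and then verify their thickness pathwise.

Several ingredients are borrowed. Conditioning at a time lag is the mechanism behind stochastic sewing \cite{Le}, and our moment bound is Kac's. Knight's theorem is a classical tool for functionals of planar Brownian motion \cite{PY}. The second moment computation over scales follows the pattern of \cite{DPRZ}.

Section 2 collects the preliminary material. Section 3 contains the estimates for one block of scales, and Section 4 proves Theorem \ref{main}.

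\section{Preliminary material}

\subsection{Rough paths above fractional Brownian motions}
For $H>\frac14$, the process $B$ has an adapted geometric rough path lift which is $\gamma$-H\"older for all $\gamma<H$. The solution of \eqref{sde} is adapted, and the Euler estimates for rough differential equations bound the left side of \eqref{controlled} by a random multiple of $|t-s|^{2\gamma}$ when $H\le\frac12$; see \cite[Chapters 10 and 15]{FV}. This gives \eqref{controlled} for any $\eta<H$.

Assumption \ref{hyp} is stable under rescaling. For $\delta\in(0,1]$ put
\begin{equation}\label{rescale}
X^\delta_t=\delta^{-H}(X_{\delta t}-x_0),\qquad B^\delta_t=\delta^{-H}B_{\delta t},\qquad V^\delta(x)=V(x_0+\delta^Hx).
\end{equation}
These satisfy the assumption with the same $\eta$, the same bounds on the matrix field, and $R^\delta=\delta^\eta R$. Since $dH=1$, the quantity $\Theta_T(x,r)$ for $X^\delta$ equals $\Theta_{\delta T}(x_0+\delta^Hx,\delta^Hr)$ for $X$, up to a ratio of logarithms that tends to $1$ as $r\to0$.

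The completed germ field $\bigcap_{\delta>0}\sigma(B_t:t\le\delta)$ is trivial. This follows from Blumenthal's law and the Volterra representation $B_t=\int_0^tK_H(t,s)\,dW_s$.

\subsection{Stochastic calculus for fractional Brownian motions}
For $l\in\Z$ let $\tau_l=2^{-l}$ and $r_l=\tau_l^H$, so that $r_l^d=\tau_l$. Take a nonzero, smooth, even, positive definite function $\rho$ supported in $[-1,1]$, and let
\[
K(u)=a\int_{1/2}^1s^{2H-1}\rho(u/s)\,ds .
\]
For a suitable $a>0$, a change of variables gives
\begin{equation}\label{K}
2\sum_{l\in\Z}r_l^2\big(K(0)-K(u/\tau_l)\big)=2a\int_0^\infty s^{2H-1}\big(\rho(0)-\rho(u/s)\big)\,ds=|u|^{2H}.
\end{equation}
By the Boas--Kac theorem (see \cite{EGR}), a real continuous positive definite function supported in $[-1,1]$ is the autocorrelation of a real $L^2$ function supported in an interval of length one. Thus $K(u)=\int\psi(v)\psi(v+u)\,dv$ with $\psi$ supported in $[1,2]$. The function $\psi$ is smooth because $|\hat\psi|^2=\hat K$ decays rapidly.

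Let $(W^l)_{l\in\Z}$ be independent two-sided Brownian motions in $\R^d$, and let $\cF_t$ be generated by their increments up to time $t$. Define
\[
Y^l_{s,t}=r_l\tau_l^{-1/2}\int_{-\infty}^s\psi\Big(\frac{t-u}{\tau_l}\Big)dW^l_u,\qquad Y^l_t=Y^l_{t,t},\qquad F^i_t=\sum_{l\ge i}Y^l_t .
\]
By \eqref{K} we may assume that $B_t=\sum_{l}(Y^l_t-Y^l_0)$. The \emph{layer} $Y^l_t$ depends only on the increments of $W^l$ in $[t-2\tau_l,t-\tau_l]$. Therefore $Y^l_t$ is $\cF_{t-2\tau_i}$-measurable for $l<i$, while $F^i_t$ is independent of $\cF_{t-2\tau_i}$.

Write $p_v$ for the centered Gaussian density on $\R^d$ with covariance $vI$. Then $F^i_t$ has density $p_{\sigma^2r_i^2}$, where $\sigma^2=K(0)/(1-2^{-2H})$.

Let $\Omega_n$ be the event that $R\le n$ and that, for all $l\in\Z$,
\begin{equation}\label{modulus}
|W^l_u-W^l_{u'}|\le(n^2+|l|)\tau_l^{1/2}\quad\text{for }u,u'\in[-2\tau_l,2],\ |u-u'|\le\tau_l .
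\end{equation}
For large $n$, the probability that \eqref{modulus} fails for some $l$ is at most $e^{-n^3}$. So almost surely $\Omega_n$ holds for all large $n$. Integrating by parts and summing geometric series, we see that on $\Omega_n$, for $0\le i\le(n+1)^2$ and $s,t\in[0,2]$,
\begin{equation}\label{reg}
\begin{gathered}
|F^i_t|+|Y^i_{s,t}|\le Cn^2r_i,\qquad \Big|\sum_{l<i}(Y^l_t-Y^l_s)\Big|\le Cn^2r_i\frac{|t-s|}{\tau_i},\\
|B_t-B_s|\le Cn^2r_i\quad\text{if }|t-s|\le4\tau_i .
\end{gathered}
\end{equation}

Finally we recall Knight's theorem \cite[Theorem V.1.9]{RY}. Let $N^1,\dots,N^m$ be continuous local martingales starting at $0$, with $\langle N^a\rangle_\infty=\infty$ and $\langle N^a,N^b\rangle=0$ for $a\ne b$. Then the Brownian motions $\beta^a$ defined by $N^a=\beta^a(\langle N^a\rangle)$ are independent.

\section{Tail and variance estimates}

Fix a cube $Q$ with integer vertices. In this section $n$ is a large integer. The constants $C,c>0$, and the threshold for $n$, depend only on $d$, $\eta$, $\psi$, $Q$ and the bounds on $V$ in Assumption \ref{hyp}. Put
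\[
j=(n-2)^2,\qquad k=n^2,\qquad k'=(n+1)^2,\qquad \kappa=(2\pi)^{-d/2}\log2,\qquad\kappa'=\kappa\log2 .
\]
The $n$-th block consists of the layers $k\le i<k'$. The smoothed occupation density at the start of this block is
\[
M_n(x,T)=\int_0^Tp_{\sigma^2r_k^2}\big(V(x)^{-1}(X_t-x)-F^k_t\big)\,dt .
\]
Let $\cG_t=\cG^{(n)}_t$ be generated by $\cF_t$ and the whole paths $W^l$, $l<j$. Let $\cD_n$ be the family of closed dyadic cubes in $Q$ of side $2^{-\lceil(n+2)^2/d\rceil}$. This side is comparable to $r_{(n+2)^2}$.

Fix $D\in\cD_n$, with center $y$. We linearize $X$ over the time lag $4\tau_j$ by setting
\[
\xi_t=V(y)^{-1}(X_t-y),\qquad t^-=\max(t-4\tau_j,0),\qquad\bar\xi_t=\xi_{t^-}+B_t-B_{t^-}.
\]
The last formula makes sense for $t\le1+4\tau_j$. Put
\[
g_i(t)=p_{\sigma^2r_i^2}(\bar\xi_t-F^i_t),\qquad\chi_t=\bar\xi_t-F^j_t .
\]
For $k\le i<k'$, let $z_{s,t}=\bar\xi_t-F^i_t+Y^i_{s,t}$. Let $v_{s,t}\in[\sigma^2r_{i+1}^2,\sigma^2r_i^2]$ be the variance of one coordinate of $F^i_t-Y^i_{s,t}$. For $s\in[0,1]$ define the adapted processes
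\[
a_{s,t}=r_i\tau_i^{-1/2}\psi\Big(\frac{t-s}{\tau_i}\Big)\nabla p_{v_{s,t}}(z_{s,t}),\qquad h^i_s=\int_{s+\tau_i}^{s+2\tau_i}a_{s,t}\,dt .
\]

By It\^o's formula and the heat equation, $s\mapsto p_{v_{s,t}}(z_{s,t})$ has differential $a_{s,t}\cdot dW^i_s$ for $\max(t-2\tau_i,0)\le s\le t-\tau_i$. This process equals $g_i(t)$ at $s=t-2\tau_i$, equals $g_{i+1}(t)$ at $s=t-\tau_i$, and is bounded by $C/\tau_i$. Now integrate in $t$ and use the stochastic Fubini theorem. The times $t$ within $2\tau_i$ of $0$ or $T$ contribute a bounded amount, so
\begin{equation}\label{ito}
\Big|\int_0^T(g_{i+1}-g_i)(t)\,dt-\int_0^Th^i_s\cdot dW^i_s\Big|\le C,\qquad T\in[0,1].
\end{equation}
The martingale attached to the cube $D$ is
\begin{equation}\label{N}
N^{n,D}_T=\sum_{k\le i<k'}\int_0^T\1_{\{|X_s-y|\le r_{(n-1)^2}\}}\,h^i_s\cdot dW^i_s .
\end{equation}

We first record the errors made in the linearization.

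\begin{lemma}\label{lin}
On $\Omega_n$, the following hold for $k\le i<k'$ and $s\in[0,1]$.
\begin{itemize}
\item[(a)] $|\bar\xi_s-V(x)^{-1}(X_s-x)|\le2^{-cn}(r_{k'}+|X_s-x|)$ for all $x\in D$.
\item[(b)] $|\chi_t-\chi_s|\le2^{-cn}r_i(1+|\chi_s|/r_j)$ for $s\le t\le s+2\tau_i$.
\item[(c)] $|h^i_s|\le2^{-n^3}$ if $|X_s-y|>r_{(n-1)^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $r_j/r_{k'}\le2^{Cn}$. If $0\le u\le u'\le1$ and $u'-u\le4\tau_j$, then \eqref{controlled}, \eqref{reg} and the Lipschitz property of $V$ give
\begin{equation}\label{lin0}
|\xi_{u'}-\xi_u-(B_{u'}-B_u)|\le Cn\tau_j^{H+\eta}+Cn^2r_j|\xi_u|\le2^{-cn^2}(r_{k'}+|\xi_u|).
\end{equation}
Taking $(u,u')=(s^-,s)$ yields $|\xi_{s^-}|\le2|\xi_s|+Cn^2r_j$, and then
\[
|\bar\xi_s-\xi_s|\le2^{-cn^2}(r_{k'}+|\xi_s|).
\]
Since $|x-y|\le2^{-cn}r_{k'}$, part (a) follows.

For (b), write
\[
\chi_t-\chi_s=\big[\xi_{t^-}-\xi_{s^-}-(B_{t^-}-B_{s^-})\big]+\sum_{l<j}(Y^l_t-Y^l_s).
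\]
We bound the bracket by \eqref{lin0}, using $|\xi_{s^-}|\le|\chi_s|+Cn^2r_j$. By \eqref{reg}, the sum is at most $Cn^2r_i(\tau_i/\tau_j)^{1-H}\le2^{-cn}r_i$.

The same bounds show that $|z_{s,t}-\xi_s|\le Cn^2r_i+|\xi_s|/2$ for $s\le t\le s+2\tau_i$. In case (c) this forces $|z_{s,t}|\ge2^{cn}r_i$, and the Gaussian decay of $\nabla p$ gives the claim.
\end{proof}

Let $\mathfrak F$ be the family consisting of the following $O(n^2)$ nonnegative adapted processes:
\[
g_k(t),\qquad\frac{|h^i_t|^2}{2\kappa}\quad(k\le i<k'),\qquad f^\varrho_t=\frac{|\det V(y)|}{\omega_d\varrho^d}\,\1_{\{|V(y)\bar\xi_t|\le\varrho\}} .
\]
Here $\varrho$ runs over the integer powers of $1+1/n$ in $[r_{k'}/4,\,4r_{(n-1)^2}]$.

Let $f\in\mathfrak F$ and $t\ge4\tau_j$. Then $f_t$ is a function of two groups of variables. The first consists of the $\chi_{t'}$ with $t\le t'\le t+2\tau_k$, which are $\cG_{t-3\tau_j}$-measurable. The second consists of increments of the $W^l$, $l\ge j$, after time $t-2\tau_j$. Hence
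\[
\hat f_t=\E[f_t\mid\cG_s]
\]
does not depend on $s\in[t-3\tau_j,t-2\tau_j]$. We set $\hat f_t=0$ for $t<4\tau_j$.

\begin{lemma}\label{tail}
Let $f\in\mathfrak F$. With conditional probability at least $1-e^{-3n^2}$ given $\cG_0$, we have for all $T\in[0,1]$
\[
\Big|\int_0^T(f_t-\hat f_t)\,dt\Big|\le Cn^{-1/2}\Big(\int_0^T\hat f_t\,dt+n^4\Big).
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{green}
\E[f_t\mid\cG_s]\le\frac{C}{\max(\tau_{k'},t-s)},\qquad0\le s\le t\le s+\tau_j .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|h^i_t|^2\le C\tau_i^{-1}\int_{t+\tau_i}^{t+2\tau_i}p_{2\sigma^2r_i^2}(z_{t,t'})\,dt' .
\]
So each $f_t$ is dominated by an average of terms $\varphi(z)$, where $\|\varphi\|_{L^1}\le C$ and $\|\varphi\|_\infty\le C/\tau_i$ for some $k\le i\le k'$. In each term, $z$ is the sum of a $\cG_s$-measurable vector and independent contributions of the layers. These include $Y^l_{t'}$ for all $j\le l<i$, with some $t'\ge t$. (For $g_k$ take $i=k$, and for $f^\varrho$ take $i=k'$.)

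If $t-s<4\tau_i$, the bound on $\|\varphi\|_\infty$ gives \eqref{green}. Otherwise choose $l$ with $2\tau_l\le t-s<4\tau_l$. Then $Y^l_{t'}$ is independent of $\cG_s$ and of the other layers, and its density is at most $Cr_l^{-d}\le C/(t-s)$. This proves \eqref{green}. Using $Y^j$ in the same way gives $\hat f_t\le C/\tau_j$.

Split $[0,1]$ into the intervals $I_m=[m\tau_j,(m+1)\tau_j]$, and let $Z_m$ and $\hat Z_m$ be the integrals of $f$ and $\hat f$ over $I_m$. By \eqref{green}, the conditional expectation given $\cG_s$ of the integral of $f$ over the part of $I_m$ after $s\in I_m$ is at most $\Lambda=Cn$. Write $Z_m^q$ as $q!$ times an integral over ordered times and condition successively. This gives
\[
\E[Z_m^q\mid\cG_s]\le q!\,\Lambda^{q-1}\,\E[Z_m\mid\cG_s],\qquad0\le s\le m\tau_j .
\]
In particular $\E[e^{Z_m/2\Lambda}\mid\cG_0]\le2$. Thus $\max_mZ_m\le8\Lambda n^2$ outside an event of conditional probability at most $2^{j+1}e^{-4n^2}$.

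For $m\ge4$ and $|\theta|\le1/(2\Lambda)$, the same moment bound gives
\[
\E\big[e^{\theta Z_m}\mid\cG_{(m-2)\tau_j}\big]\le\exp\big((\theta+2\theta^2\Lambda)\hat Z_m\big).
\]
Since $Z_{m-3}$ is $\cG_{(m-2)\tau_j}$-measurable, the products of the factors $\exp(\theta Z_m-(\theta+2\theta^2\Lambda)\hat Z_m)$ along each residue class modulo $3$ form a supermartingale. Apply the maximal inequality with $\theta=\pm n^{-3/2}$. Outside an event of conditional probability at most $6e^{-4n^2}$, all partial sums satisfy
\[
\Big|\sum_{4\le m\le m'}(Z_m-\hat Z_m)\Big|\le Cn^{-1/2}\sum_{4\le m\le m'}\hat Z_m+12n^{7/2}.
\]
The first four intervals and the interval containing $T$ contribute at most $Cn^3$.
\end{proof}

The next lemma identifies the variance. The constant in Theorem \ref{main} comes from here.

\begin{lemma}\label{var}
On $\Omega_n$, for all $f\in\mathfrak F$ and $s\in[4\tau_j,1]$,
\[
|\hat f_s-g_j(s)|\le n^{-1}g_j(s)+2^{-n^3}.
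\]
\end{lemma}

\begin{proof}
Recall that $g_j(s)=p_{\sigma^2r_j^2}(\chi_s)$. If $f=g_k$, then $\hat f_s=g_j(s)$ by convolution.

If $f=f^\varrho$, then $\hat f_s$ is the average of $p_{\sigma^2r_j^2}$ over an ellipsoid centered at $\chi_s$ of diameter at most $2^{-cn}r_j$. When $|\chi_s|\le n^2r_j$, this average is $(1+O(2^{-cn}))g_j(s)$. Otherwise both $\hat f_s$ and $g_j(s)$ are below $2^{-n^3}$.

Now let $f=|h^i|^2/(2\kappa)$, and take $t,t'\in[s+\tau_i,s+2\tau_i]$. We have $z_{s,t}=\chi_t+\zeta_t$, where
\[
\zeta_t=\sum_{j\le l<i}Y^l_t+Y^i_{s,t}
\]
is independent of $\cG_{s-2\tau_j}$. Let $U$ and $U'$ be obtained from $\zeta_t$ and $\zeta_{t'}$ by adding independent Gaussian vectors with covariances $v_{s,t}I$ and $v_{s,t'}I$. Both have covariance $\sigma^2r_j^2I$, so $U+U'$ and $U-U'$ are independent. Let $wI$ be the covariance of $U-U'$, and note that $cr_i^2\le w\le Cr_i^2$. For deterministic $b,b'\in\R^d$, the formula for the joint density of $(U,U')$ reads
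\[
\E\big[p_{v_{s,t}}(b+\zeta_t)\,p_{v_{s,t'}}(b'+\zeta_{t'})\big]=P\Big(\frac{b+b'}2\Big)\,p_w(b-b'),\qquad P=p_{\sigma^2r_j^2-w/4}.
\]
Apply $\nabla_b\cdot\nabla_{b'}$. With $\bar\chi=(\chi_t+\chi_{t'})/2$ and $\gamma=r_i^2\tau_i^{-1}\psi(\frac{t-s}{\tau_i})\psi(\frac{t'-s}{\tau_i})$, we obtain
\[
2\kappa\hat f_s=\iint\gamma\,\Big[\tfrac14\Delta P(\bar\chi)\,p_w(\chi_t-\chi_{t'})-P(\bar\chi)\,\Delta p_w(\chi_t-\chi_{t'})\Big]\,dt\,dt' .
\]
If $|\chi_s|>n^2r_j$, Lemma \ref{lin}(b) shows that $\hat f_s\le2^{-n^3}$.

Suppose that $|\chi_s|\le n^2r_j$. Since $\iint|\gamma|\le Cr_i^2\tau_i$, the first term in the bracket contributes at most $Cn^4(r_i/r_j)^2g_j(s)$. In the second term, Lemma \ref{lin}(b) allows us to replace $P(\bar\chi)$ by $g_j(s)$ and $\chi_t-\chi_{t'}$ by $0$. Hence
\[
2\kappa\hat f_s=\big(J+O(2^{-cn})\big)g_j(s),\qquad J=-\iint\gamma\,\Delta p_w(0)\,dt\,dt' .
\]

It remains to compute $J$. For fixed $t,t'$ we have $\partial_sw=-2\gamma$, so the heat equation gives $-\gamma\Delta p_w(0)=\partial_s[p_w(0)]$. Put $u=t'-t$. As $s$ runs over $\R$, the variance $w$ moves from $w_i(u)$ to $w_{i+1}(u)$, where
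\[
w_i(u)=2\sigma^2r_i^2+2\sum_{j\le l<i}r_l^2\big(K(0)-K(u/\tau_l)\big).
\]
The integrand of $J$ depends only on $t-s$ and $u$. Integrating first in $t-s$, we get
\[
J=\int_{|u|\le\tau_i}\big[p_{w_{i+1}(u)}(0)-p_{w_i(u)}(0)\big]\,du .
\]
Extending the sums in $w_i$ and $w_{i+1}$ to all $l<j$ changes them by at most $2^{-cn}r_i^2$. After this change, $w_i(u)=r_i^2w_*(u/\tau_i)$ for a fixed function $w_*$, and likewise for $i+1$. By \eqref{K}, $w_*(u)=|u|^{2H}$ for $|u|\ge1$. Thus $\phi=(2\pi w_*)^{-d/2}$ equals $(2\pi)^{-d/2}/|u|$ for $|u|\ge1$, and
\[
J+O(2^{-cn})=\int_{-1}^1\big(2\phi(2u)-\phi(u)\big)\,du=\int_{1\le|u|\le2}\phi(u)\,du=2\kappa.\qedhere
\]
\end{proof}

We can now describe the evolution of the occupation density across one block.

\begin{theorem}\label{block}
For large $n$ there is an event $E_n$ with $\PP(E_n^c\mid\cG^{(n)}_0)\le e^{-n^2}$ such that the following holds on $\Omega_n\cap E_n$. Let $D\in\cD_n$, $x\in D$ and $T\in[0,1]$. Write $M_m=M_m(x,T)$ and $S=M_n+n^4$. Then
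\begin{align}
|M_{n+1}-M_n-N^{n,D}_T|&\le n^{-2}S,\label{B1}\\
|\langle N^{n,D}\rangle_T-4\kappa nM_n|&\le n^{2/3}S,\label{B2}\\
|\kappa'n^4\,\Theta_T(x,r)-M_n|&\le n^{-1/3}S\qquad(r_{k'}\le r\le r_k),\label{B3}\\
\bar M:=\int_0^T\1_{\{t\ge4\tau_j\}}\,g_j(t)\,dt&\le2S.\label{B4}
\end{align}
\end{theorem}

\begin{proof}
Let $\tilde N^D$ be defined as in \eqref{N}, with the complementary indicator. Let $E_n$ be the event that, for every $D\in\cD_n$, both of the following hold:
\begin{itemize}
\item the conclusion of Lemma \ref{tail} holds for all $f\in\mathfrak F$;
\item either $\langle\tilde N^D\rangle_1>2^{-n^3}$ or $\sup_T|\tilde N^D_T|\le1$.
\end{itemize}
There are at most $e^{n^2}$ pairs $(D,f)$. So Lemma \ref{tail} and the exponential martingale inequality give the bound on $\PP(E_n^c\mid\cG_0)$.

We work on $\Omega_n\cap E_n$. By Lemma \ref{lin}(c), $\langle\tilde N^D\rangle_1\le2^{-n^3}$, and hence $|\tilde N^D_T|\le1$. Put $\bar S=\bar M+n^4$. Lemmas \ref{tail} and \ref{var} give
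\begin{equation}\label{erg}
\Big|\int_0^Tf_t\,dt-\bar M\Big|\le Cn^{-1/2}\bar S,\qquad f\in\mathfrak F .
\end{equation}

Let $r_{k'}\le r\le r_{(n-1)^2}$. By Lemma \ref{lin}(a), the event $\{|X_t-x|\le r\}$ lies between two events $\{|V(y)\bar\xi_t|\le\varrho\}$ with admissible radii $\varrho=r(1+O(1/n))$. Therefore
\begin{equation}\label{ball}
\Big|\frac{|\det V(x)|}{\omega_dr^d}\int_0^T\1_{\{|X_t-x|\le r\}}\,dt-\bar M\Big|\le Cn^{-1/2}\bar S .
\end{equation}

Next we compare $g_k$ and $g_{k'}$ with the integrands of $M_n$ and $M_{n+1}$. Let $i\in\{k,k'\}$. If $|X_t-x|>n^3r_i$, both functions being compared are below $2^{-n^3}$, by \eqref{reg} and Lemma \ref{lin}(a). At the other times they differ by at most $2^{-cn}/\tau_i$. By \eqref{ball}, these other times have measure at most $Cn^{3d}\tau_i\bar S$ in $[0,T]$. Hence
\begin{equation}\label{comp}
\Big|M_n-\int_0^Tg_k\Big|+\Big|M_{n+1}-\int_0^Tg_{k'}\Big|\le2^{-cn}\bar S .
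\end{equation}

By \eqref{erg} and \eqref{comp}, $|M_n-\bar M|\le Cn^{-1/2}\bar S$. So $\bar S\le2S$, which gives \eqref{B4}. Summing \eqref{ito} over the $2n+1$ layers of the block and using \eqref{comp} gives \eqref{B1}. The $W^i$ are independent, so
\[
\langle N^{n,D}\rangle_T=\sum_{k\le i<k'}\int_0^T|h^i_s|^2ds+O(1),
\]
and \eqref{erg} gives \eqref{B2}. Finally, \eqref{B3} follows from \eqref{ball}, because $(2\pi)^{-d/2}d^2\log^2(1/r)=\kappa'n^4(1+O(1/n))$ for $r_{k'}\le r\le r_k$.
\end{proof}

\section{Fractal dimensions of thick points}

The $s$-energy of a finite measure $\nu$ on $\R^d$ is $I_s(\nu)=\iint|x-x'|^{-s}\nu(dx)\nu(dx')$. A measure with finite $s$-energy gives no mass to sets of dimension less than $s$ (see \cite{Kahane}). We call $\nu$ \emph{$\alpha$-regular} if it is nonzero and $I_s(\nu)<\infty$ for all $0\le s<d(1-\alpha)$.

Throughout this section we write
\[
u_n(x,T)=\frac{M_n(x,T)}{\kappa'n^4}.
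\]
Almost surely $\Omega_n\cap E_n$ holds for all large $n$. In that case \eqref{B3} gives
\begin{equation}\label{Tu}
|\Theta_T(x,r)-u_n(x,T)|\le Cn^{-1/3}\big(1+u_n(x,T)\big),\qquad r_{(n+1)^2}\le r\le r_{n^2}.
\end{equation}

\subsection{Hausdorff dimension of thick points}
We begin with the upper bounds.

\begin{theorem}\label{upper}
Almost surely $\limsup_{r\to0}\sup_x\Theta_1(x,r)\le1$. For each $\alpha\in(0,1]$, almost surely
\[
\dimH\Big\{x:\limsup_{r\to0}\Theta_1(x,r)\ge\alpha\Big\}\le d(1-\alpha).
\]
\end{theorem}

\begin{proof}
The range of $X$ is bounded, so it suffices to consider $x$ in a fixed cube $Q$. Fix $\varepsilon>0$ and a large $n_0$. We work on the event that $\Omega_m\cap E_m$ holds for all $m\ge n_0$. These events exhaust the probability space as $n_0\to\infty$.

Let $\theta_m=((1+\varepsilon)\kappa m^2)^{-1}$. For $D\in\cD_{n-1}$, let $D_m\in\cD_m$ be the cube containing $D$, write $N^m=N^{m,D_m}$, and put
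\[
\mathcal E_D=\exp\sum_{m=n_0}^{n-1}\Big(\theta_{m+1}N^m_1-\tfrac12\theta_{m+1}^2\langle N^m\rangle_1\Big).
\]
The $N^m$ are driven by different layers and so are orthogonal. Hence $\E\,\mathcal E_D\le1$.

Let $x\in D$ and $M_m=M_m(x,1)$. By \eqref{B1}, \eqref{B2} and summation by parts,
\begin{align*}
\log\mathcal E_D\ge{}&\theta_nM_n-\theta_{n_0}M_{n_0}+\sum_{m=n_0}^{n-1}\big(\theta_m-\theta_{m+1}-2\kappa m\theta_{m+1}^2\big)M_m\\
&-C\sum_{m=n_0}^{n-1}m^{-10/3}(M_m+m^4).
\end{align*}
We have $\theta_m-\theta_{m+1}=(1+\varepsilon)\kappa(2m+1)\theta_m\theta_{m+1}$. So the coefficient of $M_m$ in the first sum is at least $c_\varepsilon m^{-3}$, which exceeds $Cm^{-10/3}$ once $n_0$ is large. Also $M_{n_0}\le C2^{n_0^2}$. It follows that
\[
\log_2\mathcal E_D\ge\frac{u_n(x,1)}{1+\varepsilon}\,n^2-C_{n_0}n^{5/3}.
\]

There are $2^{n^2+O(n)}$ cubes in $\cD_{n-1}$. Let $a>0$. By Markov's inequality, on our event the expected number of cubes containing a point with $u_n(x,1)\ge a$ is at most
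\[
2^{n^2(1-a/(1+\varepsilon))+o(n^2)}.
\]
For $a>1+\varepsilon$ this is summable, and the first claim follows from the Borel--Cantelli lemma and \eqref{Tu}.

For the second claim take $a=\alpha-\varepsilon$. By \eqref{Tu}, each point of the set in question lies in one of these cubes for infinitely many $n$. The cubes have diameter $2^{-n^2/d+O(n)}$. So the dimension is at most $d(1-a/(1+\varepsilon))$, and we let $\varepsilon\to0$.
\end{proof}

We turn to the lower bound. Fix $\alpha\in(0,1)$ and $Q=[0,1]^d$. From now on constants may depend on $\alpha$.

For $\delta\in(0,1]$, let $\cT_\delta$ be the set of $x\in\R^d$ such that $\min\{\Theta_T(x,r),\alpha\}$ converges uniformly in $T\in[0,\delta]$ as $r\to0$, with limit $\alpha$ at $T=\delta$. This Borel set is determined by $X|_{[0,\delta]}$. It increases with $\delta$, because $\Theta_T$ is nondecreasing in $T$.

Enlarge the probability space, and continue each $N^{n,D}$ after time $1$ by its own independent Brownian motion. Let $\beta^{n,D}$ be the Brownian motion with $N^{n,D}=\beta^{n,D}(\langle N^{n,D}\rangle)$. Define
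\[
A_{n,D}=\Big\{\sup_{t\le b_n}\Big|\beta^{n,D}(t)-\frac t{\kappa n^2}\Big|\le n^{8/3}\Big\},\qquad b_n=4\kappa\kappa'(\alpha+n^{-1/4})n^5 .
\]
We have $\sqrt{b_n}=o(n^{8/3})$. So the Cameron--Martin formula and symmetry give, for large $n$,
\begin{equation}\label{pi}
\pi_n:=\PP(A_{n,D})\ge\tfrac12\exp\Big(-\frac{b_n}{2\kappa^2n^4}\Big)=\tfrac12\,2^{-2n(\alpha+n^{-1/4})}.
\end{equation}

Let $n_0$ be large, and let $D_*\in\cD_{n_0}$ be the cube containing the origin. We say that $x\in D_*$ is \emph{selected} if it lies in a nested sequence of cubes $D_n\in\cD_n$, $n\ge n_0$, such that $D_{n_0}=D_*$ and all the events $A_{n,D_n}$ occur.

\begin{lemma}\label{second}
Let $\cS\in\cG^{(n_0)}_0$ have positive probability. Conditionally on $\cS$, with probability at least $p=2^{-Cn_0^{7/4}}$ the set of selected points carries an $\alpha$-regular measure.
\end{lemma}

\begin{proof}
We work under $\PP(\cdot\mid\cS)$. Under this measure the $N^{n,D}$, $n\ge n_0$, are martingales for the filtration $\cG^{(n_0)}$, enlarged by the auxiliary Brownian motions. Two of them are orthogonal if their indices $n$ differ. By \eqref{N}, they are also orthogonal if they have the same index $n$ and the centers of their cubes are more than $2r_{(n-1)^2}$ apart. By Knight's theorem, the events $A_{n,D}$ of any finite, pairwise orthogonal family are independent, with probabilities $\pi_n$.

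Almost every $x\in D_*$ lies in a unique cube $D_m(x)\in\cD_m$ for each $m$. Let $\nu_n$ be the measure on $D_*$ with density $\rho_n(x)/|D_*|$, where
\[
\rho_n(x)=\prod_{m=n_0}^n\pi_m^{-1}\1_{A_{m,D_m(x)}} .
\]
Then $\E\,\nu_n(D_*)=1$.

For $x\ne x'$ in $D_*$, let $q\ge n_0$ be the largest integer with $|x-x'|\le3r_{(q-1)^2}$. In $\rho_n(x)\rho_n(x')$, drop the indicators belonging to $x'$ with $m\le q$. The remaining martingales are pairwise orthogonal, so \eqref{pi} gives
\[
\E[\rho_n(x)\rho_n(x')]\le\prod_{m=n_0}^q\pi_m^{-1}\le2^{\alpha(q^2-n_0^2)+Cq^{7/4}}.
\]
The pairs with a given value of $q$ make up a fraction at most $2^{n_0^2-q^2+Cq}$ of $D_*\times D_*$. They satisfy $|x-x'|\ge2^{-q^2/d}$. Therefore
\[
\E\,I_s(\nu_n)\le\sum_{q\ge n_0}2^{-(1-\alpha)(q^2-n_0^2)+sq^2/d+Cq^{7/4}}.
\]
The right side does not depend on $n$ and is finite for $s<d(1-\alpha)$. For $s=0$ it is at most $2^{Cn_0^{7/4}}$. By the Paley--Zygmund inequality, $\nu_n(D_*)\ge\frac12$ with probability at least $2p$, for $p$ of the stated form.

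Choose $s_l\uparrow d(1-\alpha)$ and weights $c_l>0$ such that $I=\sum_lc_lI_{s_l}$ satisfies $\sup_n\E\,I(\nu_n)<\infty$. For a large constant $L$, the event $\{\nu_n(D_*)\ge\frac12,\ I(\nu_n)\le L\}$ has probability at least $p$ for every $n$. So it occurs infinitely often with probability at least $p$.

In that case a subsequence of $(\nu_n)$ converges weakly. The limit is $\alpha$-regular, by lower semicontinuity of the energies. Each point of its support lies in arbitrarily long nested chains of cubes whose events occur, and so is selected by K\"onig's lemma.
\end{proof}

\begin{lemma}\label{path}
Let $n_0$ be large and suppose that $\Omega_n\cap E_n$ holds for all $n\ge n_0$. If $x$ is selected and $u_{n_0}(x,1)\ge2$, then $x\in\cT_1$.
\end{lemma}

\begin{proof}
Write $u_n(T)=u_n(x,T)$. This function is continuous and nondecreasing, and it vanishes at $0$.

Suppose that $u_n(T)\le\alpha+\frac12n^{-1/4}$. Then \eqref{B2} shows that $\langle N^{n,D_n}\rangle_T\le b_n$. So $A_{n,D_n}$ and \eqref{B2} give
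\[
N^{n,D_n}_T=\frac{\langle N^{n,D_n}\rangle_T}{\kappa n^2}+O(n^{8/3})=\frac4nM_n(x,T)+O(n^{8/3}).
\]
Together with \eqref{B1}, this yields
\begin{equation}\label{step}
|u_{n+1}(T)-u_n(T)|\le C_1n^{-4/3}.
\end{equation}
Put $\epsilon_n=C_1\sum_{m\ge n}m^{-4/3}$. For large $n_0$ we have $\epsilon_n<\min\{\alpha,\frac12n^{-1/4}\}$ for all $n\ge n_0$.

We construct nested intervals $[T_n^-,T_n^+]$ with $u_n(T_n^\pm)=\alpha\pm\epsilon_n$. The first one exists because $u_{n_0}(1)\ge2$. Given the $n$-th interval, \eqref{step} shows that
\[
u_{n+1}(T_n^-)\le\alpha-\epsilon_{n+1},\qquad u_{n+1}(T_n^+)\ge\alpha+\epsilon_{n+1},
\]
and the intermediate value theorem gives the next one.

Let $T^*$ belong to all these intervals. Then $|u_n(T^*)-\alpha|\le\epsilon_n$, so \eqref{step} holds for all $n\ge n_0$ and all $T\le T^*$. Thus $u_n$ converges uniformly on $[0,T^*]$, with limit $\alpha$ at $T^*$. By monotonicity, $\min\{u_n,\alpha\}$ converges uniformly on $[0,1]$. Now apply \eqref{Tu}.
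\end{proof}

\begin{theorem}\label{lower}
Almost surely, $\cT_1$ carries an $\alpha$-regular measure.
\end{theorem}

\begin{proof}
Let $G_\delta$ be the event that $\cT_\delta$ carries an $\alpha$-regular measure. It is an analytic set of paths, and so belongs to the completion of $\sigma(B_t:t\le\delta)$. It also increases with $\delta$. Since the germ field is trivial, it suffices to show that $\PP(G_\delta)$ stays bounded away from $0$ as $\delta\to0$ along powers of $2$.

We apply the preceding results to the rescaled objects \eqref{rescale}, whose layers are those of $B$ up to scaling and a shift of the index. All constants are uniform in $\delta$. We drop the superscript $\delta$ and look for a lower bound on the probability of $G_1$.

Fix a large $n_0$ and put $j=(n_0-2)^2$. Let $\cS'$ be the event that \eqref{modulus} holds with $n=n_0$ for all $l<j$, and that
\[
\sup_{t\le1}\Big|\sum_{l<j}(Y^l_t-Y^l_0)\Big|\le r_j .
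\]
This event has positive probability. Indeed, the layers with very negative $l$ satisfy \eqref{modulus} and contribute at most $r_j/2$ with high probability. Each of the finitely many other Brownian motions stays arbitrarily small on the relevant interval with positive probability.

Let $\cS=\cS'\cap\{|F^j_0|\le r_j\}$. Then $\cS\in\cG_0^{(n_0)}$. Moreover $\PP(\cS)=c\,\PP(\cS')$, and this number does not depend on $\delta$. Conditionally on $\cS$, we discard three events.
\begin{itemize}
\item The event that \eqref{modulus} with $n=n_0$ fails for some $l\ge j$. Its conditional probability is at most $Ce^{-n_0^3}$, because these layers are independent of $\cS'$.
\item The event that some $E_n$ with $n\ge n_0$ fails. Its conditional probability is at most $2e^{-n_0^2}$, by Theorem \ref{block}.
\item The event that $R>1$ or $\sup_{t\le1}|\xi_t-B_t|>r_j$, where $\xi$ is defined using the center $y$ of $D_*$.
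\end{itemize}
For large $n_0$, the first two have total conditional probability less than $p/4$, with $p$ as in Lemma \ref{second}.

For the third, recall that $R$ is now $\delta^\eta$ times a fixed random variable. By \eqref{controlled} with $s=0$,
\[
\xi_t-B_t=-V(y)^{-1}y+O\Big(R+\delta^H\sup_{t\le1}|B_t|\Big),
\]
and $|V(y)^{-1}y|\le r_j/2$. So, with $n_0$ fixed, the third event has conditional probability less than $p/4$ for all small $\delta$.

On the remaining part of $\cS$, the event $\Omega_n\cap E_n$ holds for all $n\ge n_0$. Furthermore, for the cube $D_*$,
\[
\chi_t=(\xi_{t^-}-B_{t^-})+\sum_{l<j}(Y^l_t-Y^l_0)-F^j_0 ,
\]
so $|\chi_t|\le3r_j$ and $g_j(t)\ge c2^j$ on $[0,1]$. By \eqref{B4}, $u_{n_0}(x,1)\ge2$ for all $x\in D_*$. Lemma \ref{path} shows that every selected point lies in $\cT_1$. By Lemma \ref{second}, the probability of $G_1$ is therefore at least $p\,\PP(\cS)/2$, uniformly for small $\delta$.
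\end{proof}

\subsection{Level sets at thick points}
It remains to combine the two bounds.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the measure given by Theorem \ref{lower}. By Theorem \ref{upper}, the set
\[
\Big\{x:\limsup_{r\to0}\Theta_1(x,r)>\alpha\Big\}
\]
is a countable union of sets of dimension less than $d(1-\alpha)$. It is therefore $\nu$-null.

So for $\nu$-almost every $x$ we have $x\in\cT_1$ and $\limsup_{r\to0}\Theta_1(x,r)\le\alpha$. For such $x$, the function $T\mapsto\Theta_T(x,r)$ converges uniformly on $[0,1]$. Its limit $\ell_x$ is continuous and nondecreasing, with $\ell_x(0)=0$ and $\ell_x(1)=\alpha$. These points form a set of dimension at least $d(1-\alpha)$. Together with Theorem \ref{upper}, this proves part ii and the dimension claim in part iii.

On a compact time interval disjoint from $L_x$, the path stays a positive distance from $x$. So $\ell_x$ is constant on that interval, and $d\ell_x$ is carried by $L_x$. This completes part iii. The measure $d\ell_x$ is nonzero and has no atoms, so $L_x$ is uncountable. Letting $\alpha\downarrow0$ along a sequence gives the last assertion of the theorem.

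Finally, the existence of a point with $\Theta_1(x,r)\to\alpha$ implies that $\liminf_{r\to0}\sup_x\Theta_1(x,r)\ge\alpha$. Letting $\alpha\uparrow1$ along a sequence and using Theorem \ref{upper} proves part i.
\end{proof}

\end{document}
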